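\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\HH}{\mathrm H}
\newcommand{\JK}{\mathrm{JK}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\sJ}{\mathsf J}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
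\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\title{A product formula for generalized intersection pairings\\
on moduli spaces of vector bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bu and Kiem compared the Jeffrey--Kirwan, stable pair and Joyce classes of
semistable bundles on a curve by applying Joyce's general wall-crossing
theorem. We give a short proof that does not use that theorem. One application
of the Atiyah--Bott formula shows that the stable pair classes form the
logarithmic derivative of an ordered product of Jeffrey--Kirwan classes. The
Joyce classes therefore form its logarithm, and the comparison formulas follow
by taking coefficients. We also correct two misprints in the original
statement.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g>1$. Fix integers
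$r>0$ and $d$, and put $k=d/r$ and $r_0=r/\gcd(r,d)$. Let $\cM_\ell^\rig$ be
the rigidified stack of semistable bundles of rank $\ell$ and slope $k$. In the
presence of strictly semistable bundles, there are several ways to extend
integration from the stable locus to this stack. Each gives an element of
\[
  \mathfrak g=\bigoplus_{\ell>0}\HH_{2\dim}(\cM_\ell^\rig;\QQ),
\]
which is a Lie algebra under Joyce's bracket \cite{Joyce}.

Three such elements concern us. Parabolic bundles of weight $c$ give the
Jeffrey--Kirwan class $\JK_\ell(c)$ \cite{JK,JKKW}. Stable pairs give
Mochizuki's class $\Pi J'_\ell$ \cite{Mochizuki}. Correcting the latter by Lie
brackets gives the Joyce class $J_\ell$ \cite{Joyce}, which was computed in
\cite{Bu}. The slope is fixed, so we omit the degree from the notation.

Bu and Kiem \cite{BK} related these classes as follows. Write
$[r]=\{1,\dots,r\}$ and
$[X_1,\dots,X_n]=[[\dots[X_1,X_2],\dots],X_n]$. For non-empty $I\subset[r]$,
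put $\mu(I)=-\frac1{|I|}\sum_{i\in I}c_i$. The remaining terms are defined in
\S\S\ref{s:moduli}--\ref{s:classes}.

\begin{main}
In the following sums $n>1$, the $r_i$ are positive multiples of $r_0$, and
partitions $[r]=I_1\sqcup\dots\sqcup I_n$ are ordered, with $r_i=|I_i|$.
\begin{enumerate}
\item For every generic weight $c$,
\[
  \JK_r(c)-J_r=\sum_{[r]=I_1\sqcup\dots\sqcup I_n}
  \frac{r_1!\cdots r_n!}{r!}\,
  \widetilde U(I_1,\dots,I_n;\mu_0,\mu_c)\,[J_{r_1},\dots,J_{r_n}].
\]
\item Let $c_i^+=1-\varepsilon^{i-1}$ and $c_i^-=\varepsilon^{r-i}$, with
$\varepsilon>0$ small. Then
\[
  \JK_r(c^\pm)-J_r=\sum_{r=r_1+\dots+r_n}
  \frac{(\mp1)^{n-1}}{n!}\,\frac{r_1}{r}\,[J_{r_1},\dots,J_{r_n}].
\]
\item For every strongly generic weight $c$, the difference
$\JK_r(c)-\Pi J'_r$ equals
\[
  \sum_{\substack{[r]=I_1\sqcup\dots\sqcup I_n\\
  \mu(I_1)<\mu([r])<\mu(I_n)<\dots<\mu(I_2)}}
  \frac{r_1!\cdots r_n!}{r!}\,\frac{r_1}{r}\,
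  [\Pi J'_{r_1},\JK_{r_2}(c|_{I_2}),\dots,\JK_{r_n}(c|_{I_n})].
\]
\end{enumerate}
\end{main}

These are Theorems 7.3--7.5 of \cite{BK}, where a subset $I_i$ is recorded by
its indicator vector $f_i$. Strong genericity in (iii) is the hypothesis of
\cite[\S7.2.4]{BK}. We have made two corrections. The printed formula for
$c^-$ lacks the factor $1/n!$, although the factor appears in its proof. The
printed version of (iii) has $\mu(I_2)<\dots<\mu(I_n)$, which must be reversed.
We prove in \S\ref{s:low} that both formulas are false without these changes.

Parts (i) and (ii) come from one identity. Let $x_1,\dots,x_r$ be central
variables with $x_i^2=0$, and put $x_I=\prod_{i\in I}x_i$. For strongly generic
$c$ we show that
\begin{equation}\label{e:product}
  \prod_{\varnothing\ne I\subset[r]}
  \bigl(1+|I|!\,\JK_{|I|}(c|_I)\,x_I\bigr)
  =\exp\Bigl(\sum_{\ell>0}J_\ell\,(x_1+\dots+x_r)^\ell\Bigr)
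\end{equation}
over the enveloping algebra of $\mathfrak g$, where $\mu(I)$ decreases from
left to right. To do so we keep $c$ fixed, add a section to the parabolic
bundle, and vary the stability parameter of the section. The moduli space is
empty at one end and is a flag bundle over the space of stable pairs at the
other. Each wall contributes one factor of \eqref{e:product}. The same walls,
crossed backwards, give (iii).

The proof in \cite{BK} checks Joyce's axioms for parabolic triples and applies
his general wall-crossing theorem. It then uses the vertex algebra
homomorphisms of \cite{GJT}, a comparison at weight $c=0$, and evaluations of
the coefficients $\widetilde U$. The closest other work is Moreira's
\cite{Moreira}. He crosses simple walls in the space of parabolic weights,
defines classes at non-generic weights by wall-crossing, and proves separately
that they recover Joyce's classes; together these results give (i). Karpov and
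Moreira \cite{KM} obtain general wall-crossing formulas from virtual
non-abelian localization in a $K$-theoretic Hall algebra, followed by a passage
to homology. Our argument needs no classes at non-generic weights, no auxiliary
vertex algebras and no identities for $\widetilde U$. Its geometric inputs are
standard geometric invariant theory and localization on a smooth proper
variety.

The techniques have earlier sources. Varying the stability of a section, and
the master space, are due to Thaddeus \cite{Th94,Th96}. Using full flags to
make walls simple is Mochizuki's device \cite{Mochizuki}, which is also central
to \cite{Joyce}. Cancelling normal directions against an Euler class is the
mechanism behind the homomorphisms of \cite{GJT}. Products ordered by slope are
familiar from Hall algebras \cite{Reineke,KM}, and \cite{Mozgovoy} treats
framed objects in the motivic setting. The inversion in \S\ref{s:general} is a
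form of Reineke's solution of the Harder--Narasimhan recursion \cite{Reineke}.

The moduli spaces are introduced in \S\ref{s:moduli} and the classes in
\S\ref{s:classes}. The geometric half of the proof is \S\ref{s:wall} and the
algebraic half is \S\ref{s:compare}. The computation in \S\ref{s:low} serves
only to justify the two corrections. Homology and cohomology are rational
throughout.

\section{Moduli spaces of bundles with flags and sections}\label{s:moduli}

Let $\cA$ be the abelian category of semistable bundles of slope $k$.
\emph{Subobjects} are always taken in $\cA$, and they are subbundles. Let
$\cM_\ell$ be the smooth stack of objects of rank $\ell$. It is empty unless
$r_0\mid\ell$. Classes attached to empty stacks are zero, so we may drop the
divisibility conditions from our sums.

\subsection{Parabolic bundles}

Fix $p\in C$. A \emph{parabolic bundle of type} $I\subset[r]$ is an object
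$E\in\cA$ with a flag $0=F_0\subset\dots\subset F_r=E|_p$ such that
$L_i=F_i/F_{i-1}$ is a line for $i\in I$ and is zero otherwise. We write
$I=I(E)$ and $\mu(E)=\mu(I)$. A subobject $E'$ and the quotient $E/E'$ inherit
flags by intersection and projection, and $I(E)=I(E')\sqcup I(E/E')$.

A \emph{weight} is a sequence $c_1\le\dots\le c_r$. It is \emph{generic} if
$\mu(I)\ne\mu([r])$ for all non-empty $I\subsetneq[r]$ with $r_0\mid|I|$. It is
\emph{strongly generic} if $\mu$ is injective on non-empty subsets; then
$c_1<\dots<c_r$.

Let $\cP_I$ be the rigidified stack of parabolic bundles of type $I$ such that
$\mu(E')\le\mu(I)$ for all non-zero subobjects $E'$. This is parabolic
semistability for a weight close to $0$, as in \cite{BK}. In this form the
condition is invariant under rescaling $c$, so no smallness assumption is
needed. If $c$ is strongly generic, or if $c$ is generic and $I=[r]$, then
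$\cP_I$ is a smooth projective variety \cite{MS}. For any $j\in I$, it is the
fine moduli space of such bundles together with a non-zero vector in $L_j$.

\subsection{Pairs and triples}

Fix an integer $N>2g-2-k$ and put $V(E)=\HH^0(C,E(Np))$. The functor $V$ is
exact on $\cA$, and $\dim V(E)=\nu\rk E$ with $\nu=k+N+1-g>0$. It defines a
vector bundle $V$ on $\cM_\ell$. (The hypothesis $k>2g-2$ attached to (iii) in
\cite{BK} is the case $N=0$.)

A \emph{stable pair} is an object $E$ with a section $s\in V(E)$ that lies in
$V(E')$ for no proper subobject $E'$. Stable pairs of rank $\ell$ form a smooth
projective variety $\cM'_\ell$.

A \emph{triple} $(E,F,s)$ is a parabolic bundle with an arbitrary $s\in V(E)$.
For a real parameter $t$, put
\[
  a_t(E)=\sum_{i\in I(E)}(c_i+t)=\rk E\cdot(t-\mu(E)).
\]

\begin{definition}
A triple is \emph{$t$-semistable} if every subobject $E'\subset E$ satisfies
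\[
  a_t(E')\ge0,\qquad\text{and also}\quad a_t(E/E')\le0\ \text{ if }s\in V(E').
\]
Let $\cP'_I(t)$ be the stack of $t$-semistable triples of type $I$.
Isomorphisms are required to preserve $s$, and $\cP'_\varnothing(t)$ is a
point.
\end{definition}

The condition changes only at the \emph{walls} $t=\mu(B)$, for
$\varnothing\ne B\subset I$. We write $t^\pm$ for parameters just above and
just below $t$, and $\infty$ for a parameter above all walls. For
$I\ne\varnothing$, three facts are immediate from the definition.
\begin{itemize}
\item If $t<\mu(I)$, then $\cP'_I(t)$ is empty.
\item If $t>\mu(I)$, then $s\ne0$ at every point of $\cP'_I(t)$.
\item $\cP'_I(\infty)$ is the bundle of full flags in $E|_p$ over
$\cM'_{|I|}$.
\end{itemize}

\section{Generalized intersection pairings and the Joyce class}
\label{s:classes}

This section recalls the definitions that enter the Main Theorem.

\subsection{The Lie bracket}

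Let $E_1,E_0$ be the universal bundles of the two factors of
$\cM_{\ell_1}\times\cM_{\ell_0}$. Let $\CC^\times$ act trivially on this stack
and with weight $m$ on $E_m$. Write $z$ for the equivariant parameter, and put
\[
  \cN_\oplus=-\RHom(E_1,E_0)-\RHom(E_0,E_1).
\]
Given $X_1,X_0\in\mathfrak g$ of ranks $\ell_1,\ell_0$, choose lifts
$\widetilde X_m\in\HH_\bullet(\cM_{\ell_m})$. Joyce's bracket
(\cite{Joyce}; see \cite[\S6.1.1]{BK}) is given by
\begin{equation}\label{e:bracket}
  \langle[X_1,X_0],\xi\rangle=\res_z\Bigl\langle
  \widetilde X_1\boxtimes\widetilde X_0,\
  \frac{\xi(E_1\oplus E_0)}{e(\cN_\oplus)}\Bigr\rangle,
  \qquad \xi\in\HH^\bullet(\cM^\rig_{\ell_1+\ell_0}).
\end{equation}
Here $\xi(E)$ is the equivariant pullback of $\xi$ by a family $E$, and $e$ is
the equivariant Euler class. The residue is the coefficient of $z^{-1}$ in the
expansion at $z=\infty$.

\subsection{The three classes}

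Let $q$ denote the forgetful map from any of our moduli spaces to
$\cM_\ell^\rig$. Let $\TT_\omega$ be the tangent bundle along the variety of
flags. Its graded pieces are $\Hom(L_i,L_{i'})$ for $i<i'$. Define
\begin{gather*}
  K_I=q_*\bigl([\cP_I]\cap e(\TT_\omega)\bigr),\qquad
  \JK_{|I|}(c|_I)=\frac{K_I}{|I|!},\\
  \Pi J'_\ell=\frac1{\nu\ell}\,
  q_*\bigl([\cM'_\ell]\cap\mathrm c_{\nu\ell-1}(V)\bigr).
\end{gather*}
The Chern class $\mathrm c_{\nu\ell-1}(V)$ is the Euler class of $V/\CC s$,
which is the relative tangent bundle of $\cM'_\ell\to\cM_\ell^\rig$. The Joyce
classes are defined recursively by
\begin{equation}\label{e:joyce}
  \ell\,\Pi J'_\ell=\sum_{\substack{\ell=\ell_1+\dots+\ell_n\\ n\ge1}}
  \frac{(-1)^{n-1}}{n!}\,\ell_1\,[J_{\ell_1},\dots,J_{\ell_n}].
\end{equation}

\subsection{The combinatorial coefficients}

Joyce's coefficients (\cite{JoyceIV}; see \cite[Definition 6.2]{BK}) are needed
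only for the slope functions $\mu_0=k$ and $\mu_c=k+\mu$, with $c$ generic.
Their definition groups $I_1,\dots,I_n$ into consecutive blocks twice. The
first grouping is unrestricted because $\mu_0$ is constant. The second has a
single block because $c$ is generic. The definition thus reads
\begin{equation}\label{e:U}
  U(I_1,\dots,I_n)=
  \sum_{\substack{0=b_0<\dots<b_m=n\\
  \mu(I_1\cup\dots\cup I_{b_l})>\mu([r])\text{ for }0<l<m}}
  \frac{(-1)^{m-1}}{(b_1-b_0)!\cdots(b_m-b_{m-1})!}.
\end{equation}
The $\widetilde U(I_1,\dots,I_n;\mu_0,\mu_c)$ are any rational numbers such
that
\begin{equation}\label{e:Utilde}
  \sum U(I_1,\dots,I_n)\,e_{I_1}\cdots e_{I_n}
  =\sum\widetilde U(I_1,\dots,I_n;\mu_0,\mu_c)\,[e_{I_1},\dots,e_{I_n}]
\end{equation}
in the free associative algebra on symbols $e_I$. Both sums run over the
orderings of a given partition of $[r]$.

\section{Wall-crossing for triples}\label{s:wall}

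In this section $c$ is strongly generic. Only the order of the numbers $\mu(I)$
matters, so we may take $c$ rational. For $I\ne\varnothing$ and $t$ not a wall
for $I$, put
\[
  T_I(t)=\frac1\nu\,q_*\bigl([\cP'_I(t)]\cap
  e(\TT_\omega)\,\mathrm c_{\nu|I|-1}(V)\bigr)\in\mathfrak g.
\]
The space $\cP'_I(t)$ is smooth and proper, by Lemmas \ref{l:master} and
\ref{l:fixed} applied to an adjacent wall. The flag variety has Euler
characteristic $|I|!$, so
\begin{equation}\label{e:ends}
  T_I(t)=0\ \text{ for }t<\mu(I),\qquad
  T_I(\infty)=|I|\cdot|I|!\cdot\Pi J'_{|I|}.
\end{equation}

\begin{proposition}\label{p:wall}
Let $\varnothing\ne B\subset I$ and $t=\mu(B)$. Then
\[
  T_I(t^+)-T_I(t^-)=
  \begin{cases}
    [K_B,T_{I\setminus B}(t)]&\text{if }B\ne I,\\
    |B|\,K_B&\text{if }B=I.
  \end{cases}
\]
\end{proposition}

Fix $I$, $B$ and $t$ as in the proposition, and choose $j\in B$.

\subsection{The master space}

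Let $W$ be the stack of triples of type $I$ together with a point
$[u:v]\in\PP(L_j\oplus\CC)$, where the triple is required to be
\[
  \text{$t^+$-semistable if $u=0$,}\qquad
  \text{$t^-$-semistable if $v=0$,}\qquad
  \text{$t$-semistable if $uv\ne0$.}
\]

We use one inequality for flags. If $\psi\colon E\to\widetilde E$ is a morphism
in $\cA$ with $\psi(F_i)\subset\widetilde F_i$ for all $i$, then for every
$\tau$,
\begin{equation}\label{e:image}
  a_\tau(\im\psi)\le a_\tau(E/\ker\psi),
\end{equation}
and equality forces $E/\ker\psi\to\im\psi$ to identify the two induced flags.
Indeed, this isomorphism maps the first flag into the second, and summation by
parts gives
$a_\tau(E)=(c_r+\tau)\rk E-\sum_{i<r}(c_{i+1}-c_i)\dim F_i$
with all $c_{i+1}-c_i>0$.

We also use two standard facts from geometric invariant theory.

\begin{itemize}
\item[(A)] \cite[\S\S4.3--4.4]{HL} We have $\cM_\ell=[R/G]$, where $G$ is a
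general linear group and $R$ is a smooth open subset of a Quot scheme with a
projective good quotient $R\to M$. A one-parameter subgroup under which a point
$E$ has a limit in $R$ determines a finite decreasing filtration
$(E_{\ge m})_{m\in\mathbb Z}$ by subobjects, and every such filtration occurs.
The limit is $\bigoplus_mE_{\ge m}/E_{\ge m+1}$, with weight $m$ on the $m$th
summand.

\item[(B)] \cite[Corollary 1.1 and Proposition 2.6]{GHH} Let $Y\to S$ be a
projective $G$-morphism, with $S$ affine of finite type, and let $\Theta$ be an
ample $G$-line bundle on $Y$. Then $Y^{\mathrm{ss}}/\!/G$ is projective over
$S/\!/G$. A point $y$ is semistable if and only if every one-parameter subgroup
$\lambda$ for which $y_0=\lim_{w\to0}\lambda(w)y$ exists has weight $\ge0$ on
$\Theta|_{y_0}$. (Here $\Theta|_{y_0}$ is the line in which sections take their
values.)
\end{itemize}

\begin{lemma}\label{l:master}
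$W$ is a smooth proper scheme.
\end{lemma}

\begin{proof}
We first show that points of $W$ have no non-trivial automorphisms. Let
$1+\psi$ be an automorphism, and let $\tau\in\{t^-,t,t^+\}$ be the parameter
that applies to the point. Since $\psi(s)=0$, semistability and
\eqref{e:image} give
\[
  0\le a_\tau(\im\psi)\le a_\tau(E/\ker\psi)\le0 .
\]
Suppose $\psi\ne0$. Then $\tau$ is a wall, so $\tau=t$ and $uv\ne0$. Both
$\im\psi$ and $E/\ker\psi$ have type $B$, and $\psi$ identifies their flags.
Hence $\psi$ is non-zero on $L_j$. But $1+\psi$ fixes the non-zero vector
$u/v\in L_j$, a contradiction.

Next we exhibit $W$ as a GIT quotient. Take $\ell=|I|$ in (A), and let $S\to R$
be the total space of $V$. The scalars in $G$ act trivially on $R$ and with
weight $1$ on $V$, so $S\to M$ is a good quotient. Let $Y\to S$ be the smooth
projective fibration parametrizing $F$ and $[u:v]$. Let $\TT_\PP$ be the
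tangent line bundle along $\PP(L_j\oplus\CC)$. Since the $c_i$ increase
strictly, the $\QQ$-line bundle
\[
  \Theta=\bigotimes_{i\in I}L_i^{\,c_i+t}\otimes\TT_\PP^{\,\delta}
\]
is ample over $S$ for small rational $\delta>0$. We apply (B) over the affine
open subsets of $M$.

By (A), the one-parameter subgroups that have a limit give exactly the
filtrations with $s\in V(E_{\ge0})$. Define $m_i$ by
$i\in I(E_{\ge m_i}/E_{\ge m_i+1})$. At the limit $L_i$ has weight $m_i$, so
$\Theta$ has weight
\[
  \sum_{i\in I}(c_i+t)\,m_i+\delta\cdot
  \begin{cases}m_j&\text{if }u=0,\\-m_j&\text{if }v=0,\\
  |m_j|&\text{if }uv\ne0.\end{cases}
\]
Moreover,
\begin{equation}\label{e:abel}
  \sum_{i\in I}(c_i+t)\,m_i
  =\sum_{m>0}a_t(E_{\ge m})-\sum_{m\le0}a_t(E/E_{\ge m}).
\end{equation}
If the triple is $t$-semistable, then \eqref{e:abel} is non-negative for all
these filtrations. If it is not, a destabilizing subobject gives a filtration
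with all $|m_i|\le1$ for which \eqref{e:abel} is negative. So for $uv\ne0$ and
small $\delta$, GIT semistability is $t$-semistability. For $u=0$ or $v=0$,
apply \eqref{e:abel} with $c_j$ replaced by $c_j+\delta$ or $c_j-\delta$. On
every subset of $I$, the modified $a_t$ has the sign of $a_{t^+}$ or $a_{t^-}$
respectively. Hence $W=[Y^{\mathrm{ss}}/G]$.

All stabilizers are trivial, so $Y^{\mathrm{ss}}\to Y^{\mathrm{ss}}/\!/G$ is a
principal bundle by Luna's slice theorem. Thus $W=Y^{\mathrm{ss}}/\!/G$ is
smooth, and it is proper over $M$ by (B).
\end{proof}

\subsection{Localization}

Let $w\in\CC^\times$ act on $W$ by $[u:v]\mapsto[u:wv]$. The action does not
change the underlying triple, so the universal triple is equivariant.

\begin{lemma}\label{l:fixed}
The fixed locus of $W$ is the disjoint union of
\[
  \{u=0\}=\cP'_I(t^+),\qquad \{v=0\}=\cP'_I(t^-),\qquad
  Z=\cP_B\times\cP'_{I\setminus B}(t).
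\]
On $Z$ the universal bundle is $E_1\oplus E_0$, where $E_1$ and $E_0$ come from
the two factors and have weights $1$ and $0$.
\end{lemma}

\begin{proof}
The two divisors are clearly fixed. At a fixed point with $uv\ne0$, the element
$w$ acts on the triple by the automorphism carrying $[u:wv]$ to $[u:v]$. Hence
$L_j$ has weight $1$. Over this part of the fixed locus, split the universal
parabolic bundle into weight spaces $E_m$. Then $s\in V(E_0)$. For $m\ne0$, the
summand $E_m$ is both a subobject and a quotient killing $s$. So $a_t(E_m)=0$,
and $E_m$ is zero or has type $B$. Since $j\in I(E_1)$, we get
$E=E_1\oplus E_0$ with $I(E_1)=B$. Testing on subobjects of the forms $E_1'$,
$E_0'$ and $E_1\oplus E_0'$ shows that $E_1$ is semistable and that $(E_0,s)$
is $t$-semistable. With the vector $u/v\in L_j$, this defines a morphism to
$Z$.

Conversely, take a point of $Z$ and put $E=E_1\oplus E_0$. Let $E'\subset E$ be
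a subobject with image $E_0'$ in $E_0$. By \eqref{e:image},
\[
  a_t(E')\ge a_t(E'\cap E_1)+a_t(E_0')\ge a_t(E_0').
\]
As $a_t(E)=a_t(E_0)$, we also have $a_t(E/E')\le a_t(E_0/E_0')$. So the sum is
$t$-semistable. Rescaling $E_1$ shows that the resulting point of $W$ is fixed.
The two constructions work in families and are mutually inverse.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:wall}]
For $\xi\in\HH^\bullet(\cM_{|I|}^\rig)$, consider the equivariant class
\[
  \eta=\tfrac1\nu\,\xi(E)\,e(\TT_\omega)\,\mathrm c_{\nu|I|-1}(V)
\]
on $W$. The Atiyah--Bott formula \cite{AB} expresses $\int_W\eta$ as the sum of
$\int\eta/e(\cN)$ over the fixed components, where $\cN$ is the normal bundle.
Since $\int_W\eta$ is a polynomial in $z$, the residues of these terms add up
to zero.

On $\cP'_I(t^\pm)$ the class $\eta$ does not involve $z$, and the normal line
has weight $\mp1$. The residue there is $\mp\langle T_I(t^\pm),\xi\rangle$.
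Hence
\begin{equation}\label{e:residue}
  \langle T_I(t^+)-T_I(t^-),\xi\rangle=\res_z\int_Z\frac{\eta}{e(\cN)}.
\end{equation}
In equivariant $K$-theory, $\TT_W=-\RHom(E,E)+\TT_\omega+V+\TT_\PP$. Where
$uv\ne0$, the generator of the action trivializes $\TT_\PP$ equivariantly.
Write $V_m=V(E_m)$, and let $\TT_{\omega,m}$ be the bundle $\TT_\omega$ for
$E_m$. Taking moving parts on $Z$ gives
\[
  \cN=\cN_\oplus+(\TT_\omega-\TT_{\omega,1}-\TT_{\omega,0})+V_1,
\]
and therefore
\[
  \frac{\eta}{e(\cN)}=\frac{\xi(E_1\oplus E_0)}{e(\cN_\oplus)}\cdot
  e(\TT_{\omega,1})\,e(\TT_{\omega,0})\cdot
  \frac{\mathrm c_{\nu|I|-1}(V_1\oplus V_0)}{\nu\,e(V_1)}.
\]

If $B\ne I$, then $s$ is a nowhere vanishing section of $V_0$, so $e(V_0)=0$.
The last fraction is then $\mathrm c_{\nu|I\setminus B|-1}(V_0)/\nu$. By
\eqref{e:bracket}, the right side of \eqref{e:residue} is
$\langle[K_B,T_{I\setminus B}(t)],\xi\rangle$.

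If $B=I$, then $E_0=0$ and $\cN_\oplus=0$. The class $\xi(E_1)$ does not
involve $z$, because $\xi$ is defined on the rigidification. In terms of the
Chern roots $\beta_l$ of $V_1$, the last fraction is
$\frac1\nu\sum_l(z+\beta_l)^{-1}$, whose residue is $|B|$. So the right side of
\eqref{e:residue} is $|B|\,\langle K_B,\xi\rangle$.
\end{proof}

\section{Comparing the generalized intersection pairings}\label{s:compare}

A generic weight can be perturbed to a strongly generic one while keeping every
strict inequality between the $\mu(I)$. This changes neither $\cP_{[r]}$ nor
the coefficients \eqref{e:U}. So we may assume that $c$ is strongly generic.

\subsection{The product formula}

We work in $\mathcal U(\mathfrak g)\otimes\QQ[x_1,\dots,x_r]/(x_1^2,\dots,x_r^2)$.
The Lie algebra $\mathfrak g$ embeds in its enveloping algebra
$\mathcal U(\mathfrak g)$ by the Poincar\'e--Birkhoff--Witt theorem. We have
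derivations $D_i=x_i\,\partial/\partial x_i$ and $D=\sum_iD_i$, with
$Dx_I=|I|x_I$. Put $y=x_1+\dots+x_r$ and
\[
  \kappa_I=K_Ix_I,\qquad
  \sJ=\sum_{\ell>0}J_\ell\,y^\ell=\sum_{I\ne\varnothing}|I|!\,J_{|I|}\,x_I .
\]
For any derivation $\partial$, the usual formulas for the derivative of an
exponential are
\begin{equation}\label{e:dexp}
\begin{aligned}
  \partial(e^{\sJ})\,e^{-\sJ}
  &=\sum_{n\ge1}\frac{(-1)^{n-1}}{n!}\,[\partial\sJ,\sJ,\dots,\sJ],\\
  e^{-\sJ}\,\partial(e^{\sJ})
  &=\sum_{n\ge1}\frac1{n!}\,[\partial\sJ,\sJ,\dots,\sJ],
\end{aligned}
\end{equation}
where each bracket has $n$ entries. For $t$ away from all walls, put
\[
  T(t)=\sum_{I\ne\varnothing}T_I(t)\,x_I,\qquad
  \Phi(t)=\prod_{\mu(I)<t}(1+\kappa_I),\qquad \Phi=\Phi(\infty),
\]
with $\mu(I)$ decreasing from left to right in the product.

\begin{theorem}\label{t:product}
We have $D\Phi(t)=T(t)\,\Phi(t)$ and $\Phi=e^{\sJ}$. In particular,
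\eqref{e:product} holds.
\end{theorem}

\begin{proof}
Below all walls, $T(t)=0$ and $\Phi(t)=1$. At a wall $t=\mu(B)$ we have
$\Phi(t^+)=(1+\kappa_B)\Phi(t^-)$. Since $x_B^2=0$, the logarithmic derivative
$X=D\Phi(t^-)\cdot\Phi(t^-)^{-1}$ changes to
\[
  |B|\kappa_B+(1+\kappa_B)X(1-\kappa_B)=X+[\kappa_B,X]+|B|\kappa_B .
\]
By Proposition \ref{p:wall}, $T$ changes by the same rule. This proves the
first claim.

By \eqref{e:ends}, \eqref{e:joyce} and \eqref{e:dexp},
\[
  T(\infty)=\sum_{\ell>0}\ell\,\Pi J'_\ell\,y^\ell=D(e^{\sJ})\,e^{-\sJ}.
\]
Hence $D(e^{-\sJ}\Phi)=0$, so $e^{-\sJ}\Phi$ equals its constant term $1$.
\end{proof}

As $\Phi$ does not involve $N$, the theorem also shows that the Joyce classes
are independent of $N$.

\subsection{General weights: proof of (i)}\label{s:general}

Write $\Phi=\Phi_>(1+\kappa_{[r]})\Phi_<$, separating the factors of slope
above and below $\mu([r])$. Put $h=\Phi_>^{-1}$ and $\gamma=e^{\sJ}-1$. By
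Theorem \ref{t:product},
\begin{equation}\label{e:split}
  h+h\gamma=\Phi_<+\kappa_{[r]}.
\end{equation}
The slope of a disjoint union lies between the slopes of its parts. So $h-1$
involves only the $x_I$ with $\mu(I)>\mu([r])$, and $\Phi_<-1$ involves only
those with $\mu(I)<\mu([r])$.

Let $\pi$ be the projection that keeps the non-constant monomials $x_I$ with
$\mu(I)>\mu([r])$. Applying $\pi$ to \eqref{e:split} gives $h=1-\pi(h\gamma)$.
By iteration,
\[
  h\gamma=\gamma-\pi(\gamma)\gamma+\pi(\pi(\gamma)\gamma)\gamma-\cdots .
\]
By \eqref{e:split}, the coefficient of $x_{[r]}$ on the left is $K_{[r]}$. On
the right, substitute $\gamma=\sum_{b\ge1}\sJ^b/b!$ and compare with
\eqref{e:U}. We obtain
\[
  K_{[r]}=\sum_{\substack{[r]=I_1\sqcup\dots\sqcup I_n\\ n\ge1}}
  U(I_1,\dots,I_n)\,r_1!\cdots r_n!\;J_{r_1}\cdots J_{r_n}.
\]
Apply \eqref{e:Utilde} with $e_I=|I|!\,J_{|I|}$ and divide by $r!$. The term
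$n=1$ is $J_r$, and (i) follows. \qed

\subsection{Special weights: proof of (ii)}

Let $\varepsilon<1/r$. For $c^+$, subsets containing $1$ have slope at least
$-1+1/r$, and all others have slope at most $-1+\varepsilon$. Hence
$\Phi=(1+\sum_{I\ni1}\kappa_I)\,\Phi'$, where $\Phi'$ does not involve $x_1$.
For $c^-$, subsets containing $r$ have slope at most $-1/r$, and all others
have slope at least $-\varepsilon$. Hence
$\Phi=\Phi''\,(1+\sum_{I\ni r}\kappa_I)$, where $\Phi''$ does not involve
$x_r$. By Theorem \ref{t:product},
\[
  \sum_{I\ni1}\kappa_I=D_1(e^{\sJ})\,e^{-\sJ}\quad\text{for }c^+,\qquad
  \sum_{I\ni r}\kappa_I=e^{-\sJ}\,D_r(e^{\sJ})\quad\text{for }c^-.
\]
Expand by \eqref{e:dexp}, using $D_i\sJ=\sum_\ell\ell J_\ell\,x_iy^{\ell-1}$
and $x_iy^{r-1}=(r-1)!\,x_{[r]}$. The coefficient of $x_{[r]}$ is
\[
  r!\,\JK_r(c^\pm)=(r-1)!\sum_{\substack{r=r_1+\dots+r_n\\ n\ge1}}
  \frac{(\mp1)^{n-1}}{n!}\,r_1\,[J_{r_1},\dots,J_{r_n}],
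\]
which is (ii). \qed

\subsection{Stable pairs: proof of (iii)}

Suppose $\mu(I)\le t$. Summing Proposition \ref{p:wall} over the walls above
$t$ gives
\[
  T_I(t^+)=T_I(\infty)+\sum_{B\subsetneq I:\ \mu(B)>t}
  \bigl[T_{I\setminus B}(\mu(B)^+),K_B\bigr].
\]
In each term $\mu(I\setminus B)<\mu(I)<\mu(B)$, so the formula applies again to
the first entry of the bracket. Start from $I=[r]$ and $t=\mu([r])$, where
$T_{[r]}(t^+)=rK_{[r]}$ by Proposition \ref{p:wall} and \eqref{e:ends}. The
iteration removes sets $I_n,I_{n-1},\dots,I_2$ of increasing slope, and gives
\[
  rK_{[r]}=\sum_{\substack{[r]=I_1\sqcup\dots\sqcup I_n,\ n\ge1\\
  \mu([r])<\mu(I_n)<\dots<\mu(I_2)}}
  [T_{I_1}(\infty),K_{I_2},\dots,K_{I_n}].
\]
For $n>1$ the inequality $\mu(I_1)<\mu([r])$ is automatic. Substituting
\eqref{e:ends} and dividing by $r\cdot r!$ gives (iii). This completes the
proof of the Main Theorem. \qed

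\section{Computation in low ranks}\label{s:low}

We show that both corrections are necessary. Take $k$ to be an integer.
Tensoring with a line bundle reduces us to $k=0$. Since $[J_1,J_1]=0$, the
three classes agree in ranks $1$ and $2$.

\subsection{Ranks 3 and 4}

For $r=3$, part (ii) gives $\JK_3(c^-)-J_3=\frac16[J_2,J_1]$, in agreement with
\cite[\S8.1.2]{BK}. Without the factor $1/n!$ one would get
$\frac13[J_2,J_1]$.

For $r=4$ and $c=c^-$, compare the two orderings in (iii). In both, $4\in I_1$.
The terms with $n=2$ agree, as do those with $(r_1,r_2,r_3)=(2,1,1)$. Terms
with $r_1=r_2=1$ vanish. This leaves $(r_1,r_2,r_3)=(1,2,1)$, where each term
is $\frac1{48}[J_1,J_2,J_1]$. Of $I_2$ and $I_3$, the set containing $3$ has
the smaller slope. So our ordering allows only $I_2=\{1,2\}$, while the printed
ordering allows $I_2=\{1,3\}$ and $I_2=\{2,3\}$. The two sums differ by
$\frac1{48}[J_1,J_2,J_1]$.

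\subsection{Non-vanishing}

Both discrepancies are non-zero, by the following result.

\begin{proposition}
If $g=2$ and $k=0$, then $[J_2,J_1,J_1]\ne0$.
\end{proposition}

\begin{proof}
By Serre duality,
$e(\cN_\oplus)=\pm e\bigl(\Hom(E_0|_p,E_1|_p)\bigr)^{2g-2}$. Let $\theta$ be
the first Chern class of $\det\mathrm R\Gamma(E(p))^{-1}$. It is additive under
direct sums, and it is unaffected by rescaling a summand because
$\chi(E(p))=0$. It comes from the ample theta divisor on the coarse moduli
space \cite{DN}. The classes $J_1$ and $J_2=\Pi J'_2$ push forward to the
fundamental classes of the coarse spaces, since stable pairs form a projective
bundle over the stable locus. Hence $\langle J_1,e^\theta\rangle=1$ and
$\langle J_2,e^\theta\rangle>0$.

A translation-invariant symmetric polynomial $P$ in the Chern roots of $E|_p$
defines a class on the rigidified stack. Lift $J_1$ using the Poincar\'e bundle
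that is trivial at $p$. For $X\in\mathfrak g$ of rank $\ell$, formula
\eqref{e:bracket} becomes
\[
  \langle[X,J_1],Pe^\theta\rangle=\pm\langle X,(\rho P)e^\theta\rangle,\qquad
  (\rho P)(w_1,\dots,w_\ell)
  =\res_w\frac{P(w_1,\dots,w_\ell,w)}{\prod_i(w-w_i)^2}.
\]
Take $P=\bigl(\sum_{i<i'\le4}(w_i-w_{i'})^2\bigr)^4$. Then $\rho P$ is a
homogeneous cubic, so $\rho\rho P$ is the constant
\[
  (\rho P)(0,0,1)=\res_w\frac{(3w^2-2w+3)^4}{w^4(w-1)^2}
  =4\cdot81-3\cdot216+2\cdot540-744=12 .
\]
Thus $\langle[J_2,J_1,J_1],Pe^\theta\rangle
=\pm12\,\langle J_2,e^\theta\rangle\ne0$.
\end{proof}

\end{document}
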